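# Free-Fermion Gralmonium: Nano-Junction Qubit with a Frequency Independent of the Phase-Slip Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gralmonium is a single-layer fluxonium built around a granular aluminum (grAl) nano-junction. Its frequency follows the phase-slip amplitude of the junction, which is exponentially sensitive to microscopic defects. Here, we show theoretically that this dependence disappears at zero flux if the superinductor is a shorted transmission line of impedance $h/2e^2\approx12.9\ \mathrm{k\Omega}$. Within the standard phase-slip model, the qubit frequency is then exactly the same for every value of the amplitude, and the qubit is a noiseless subsystem for amplitude fluctuations of any size and speed. It remains anharmonic, dipole-allowed and first-order insensitive to flux. No other lossless linear embedding gives this decoupling. To first order, a relative impedance error $\zeta$ restores at most a fraction $|\zeta|/2$ of the original sensitivity. A real junction keeps a weak residual dependence on its Josephson energy, which we estimate to be two orders of magnitude below that of present gralmoniums.

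---

Lithographically defined weak links allow a fluxonium [1] to be patterned from one superconducting film. Rieger *et al.* [2] demonstrated this with a grAl nano-junction and reached coherence times near $10\ \mu$s. The same qubit was later operated above 1 T [3]. Its main weakness is the instability of the Josephson energy $E_\mathrm J$. At half flux, the qubit frequency is approximately $2\nu_0/h$, where

$$\nu_0\simeq\frac{4}{\sqrt\pi}\,(8E_\mathrm J^3E_\mathrm C)^{1/4}e^{-\sqrt{8E_\mathrm J/E_\mathrm C}}\tag{1}$$

is the phase-slip amplitude [4] and $E_\mathrm C$ is the charging energy. The measured frequency jumps by 0.2 MHz within milliseconds and by up to 100 MHz within days [2]. A strong magnetic field does not suppress the toggling [3].

Several remedies are known. At integer flux, the frequency depends on the phase-slip amplitude only at second order [5–7]. However, reducing this dependence brings the second excited state close to the first and increases the flux curvature. In the TiN constriction qubit of Ref. [7], the 17 ns coherence time was attributed to amplitude noise and to this nearby state. Isakov *et al.* [8] recently demonstrated a sweet spot in $E_\mathrm J$. It protects the dipole-forbidden $|g\rangle\to|f\rangle$ transition to first order, at one value of $E_\mathrm J$. Other forms of protection need a continuous drive [9] or several matched junctions [10].

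In this article, we remove the dependence of the fundamental transition on the phase-slip amplitude, to all orders and at every amplitude, with one junction and no drive. The tool is the free-fermion point of the boundary sine-Gordon model [11,12]. There, one of two Majorana fields decouples from the boundary, as in the Emery–Kivelson solution of the two-channel Kondo problem [13]. This decoupling and the associated finite-size spectra are known in field theory [14,15]. Fermionization has also been applied to junctions terminating transmission lines [16,17], and qubits with distributed inductors exist [18]. Our contribution is to show that the lowest decoupled mode is an addressable fluxonium qubit, that the required circuit is unique, and that the protection tolerates impedance errors. We report no experiment or simulation.

We replace the meandered superinductor by a two-wire line, shorted at the far end. The line has impedance $Z$, one-way delay $\tau$ and inductance $L=Z\tau$. For $E_\mathrm J\gg E_\mathrm C$, and well below the plasma energy $\hbar\omega_\mathrm p=\sqrt{8E_\mathrm JE_\mathrm C}$, the junction acts as a phase-slip element [4,16]. The Hamiltonian is (App. A)

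$$H=\Delta\Big(m-\frac{\theta}{2\pi}\Big)^2+\sum_{k\ge1}\hbar\omega_k a_k^\dagger a_k-\nu\,(V+V^\dagger),\tag{2}$$

$$V=T\,e^{\sum_k\sqrt{x_k}\,a_k^\dagger}\,e^{-\sum_k\sqrt{x_k}\,a_k},\qquad \omega_k=\frac{k\pi}{\tau},\qquad x_k=\frac{2R_Q}{kZ}.\tag{3}$$

The integer $m$ counts fluxons in the loop, and $T$ raises it by one. The fluxon energy is $\Delta=\Phi_0^2/2L$, the flux bias is $\theta=2\pi\Phi_\mathrm{ext}/\Phi_0$, and $R_Q=h/4e^2$. The junction enters only through $\nu$, which is the amplitude $\nu_0$ dressed by the line. Throughout, "exact" refers to Eq. (2).

Two limits suggest how to choose $Z$ at zero flux. Without phase slips, the circuit has a fluxon excitation of energy $\Delta$. With very frequent phase slips, the junction is an open circuit, and the lowest excitation is the quarter-wave mode at $1/4\tau$. The two frequencies coincide when

$$Z=2R_Q,\qquad f_0\equiv\frac{\Delta}{h}=\frac1{4\tau}=\frac{R_Q}{2L}.\tag{4}$$

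**Our main result is that the frequency stays constant between these limits.** For $Z=2R_Q$ and $\theta=0$, the Hilbert space factorizes into a two-level system with lowering operator $\sigma$ and a remainder. The factorization does not depend on $\nu$, and (App. B)

$$H=hf_0\,\sigma^\dagger\sigma+H_\mathrm{rest}(\nu).\tag{5}$$

For every $\nu>0$, the two lowest eigenstates of the whole circuit are $|g\rangle$ and $|e\rangle=\sigma^\dagger|g\rangle$, so $f_{ge}=f_0$. Equation (5) is an operator identity. It also holds if $\nu$ is an arbitrary real function of time, or a Hermitian operator acting on a bath of defects. In all these cases $\sigma(t)=e^{-2\pi if_0t}\sigma(0)$, so the noise causes neither dephasing nor relaxation of the two-level system.

A harmonic mode that never couples to the junction would also have a stable frequency, but would not be a qubit. Here the spectrum is strongly anharmonic. Define the dimensionless coupling $\gamma=2\pi^2\nu^2/\Delta^2$. At any flux, the excitations are independent fermions with frequencies $yf_0/\pi$, where $y$ runs over the positive roots of (App. C)

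$$y\,(\cos y+\cos\theta)+\gamma\sin y=0.\tag{6}$$

At zero flux, the second transition frequency $f_{ef}$ satisfies

$$\gamma=\pi\Big(1+\frac{f_{ef}}{f_0}\Big)\tan\frac{\pi f_{ef}}{2f_0},\qquad 0<f_{ef}<f_0.\tag{7}$$

For example, $\gamma=3\pi/2$ gives $f_{ef}=f_0/2$. A linear drive has no other upward transition from $|e\rangle$ below $2f_0$. The matrix element of the junction phase $\varphi=2\pi m$ and the flux dependence are

$$|\langle g|\varphi|e\rangle|^2=\frac{8\gamma}{\gamma+2},\qquad f_{ge}(\theta)=f_0\Big[1-\frac{\theta^2}{2\gamma}+O(\theta^4)\Big].\tag{8}$$

The junction therefore controls the anharmonicity and the dipole moment while leaving the qubit frequency unchanged.

Table I compares this circuit with the two sweet spots of a lumped phase-slip qubit. At both lumped sweet spots, the product of amplitude sensitivity and flux curvature is independent of $\nu$, so reducing one increases the other. The line removes this trade-off. Increasing $\nu$ flattens the flux dependence and moves $|f\rangle$ away from $|e\rangle$, while the amplitude sensitivity stays zero.

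**Table I.** Sensitivity to the phase-slip amplitude and to flux. The lumped rows ($x_k=0$) are leading order in $\nu/\Delta$ (App. D). The last row is exact.

| Circuit | $hf_{ge}$ | $h\,\partial f_{ge}/\partial\ln\nu$ | $h\,\lvert\partial^2f_{ge}/\partial\theta^2\rvert$ | Product |
|---|---|---|---|---|
| Lumped, half flux [2,3] | $2\nu$ | $2\nu$ | $\Delta^2/(2\pi^2\nu)$ | $\Delta^2/\pi^2$ |
| Lumped, integer flux [5–7] | $\Delta+5\nu^2/(3\Delta)$ | $10\nu^2/(3\Delta)$ | $\Delta^3/(\pi^2\nu^2)$ | $10\Delta^2/(3\pi^2)$ |
| Line, $Z=2R_Q$ | $\Delta$ | $0$ | $\Delta^3/(2\pi^2\nu^2)$ | $0$ |

The line is the only lossless linear embedding that achieves this decoupling. Allow arbitrary $\omega_k$ and $x_k$ in Eq. (2), and consider the integer-flux qubit formed at $\nu\to0$ by the vacuum and the odd fluxon state. If it is a noiseless subsystem for $\nu$, then $\hbar\omega_k=2k\Delta$ and $x_k=1/k$ (App. D). These are the modes of the line in Eq. (4).

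Fabrication will miss the ideal impedance slightly. For $Z=2R_Q(1+\zeta)$, we find to first order in $\zeta$ and to all orders in $\nu$ (App. E)

$$f_{ge}=\frac{1-\zeta J(\gamma)}{4\tau},\qquad J(\gamma)=\int_0^\infty\frac{2\,dy}{y^2+\pi^2}\,\frac{y}{y+\gamma\tanh(y/2)}.\tag{9}$$

The function $J$ decreases from 1 to 0. Over the entire range of $\nu$, the frequency therefore changes by only a fraction $|\zeta|$. To the same order,

$$\left|\frac{\partial\ln f_{ge}}{\partial\ln\nu}\right|\le|\zeta|\,\min\Big(\frac12,\ \frac{8\ln2}{\pi^2}\,\gamma\Big).\tag{10}$$

For a half-flux gralmonium this derivative is approximately 1. An impedance accurate to 2% thus suppresses the amplitude sensitivity at least a hundredfold, whatever the value of $\nu$.

A real junction departs from Eq. (2) through its inductance, the finite duration of a phase slip, and double phase slips (App. F). The inductance gives the leading correction,

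$$\frac{\delta f_{ge}}{f_0}=-\frac{hf_0}{2\pi^2E_\mathrm J},\tag{11}$$

which has no exponential dependence on $E_\mathrm J$. Its slope can be cancelled at a chosen $E_\mathrm J$ by a small positive $\zeta$.

As an example, take the junction of Ref. [3], with $E_\mathrm J/h=32.2$ GHz and $E_\mathrm C/h=14.1$ GHz, and keep that qubit's frequency of about 2.4 GHz. Equation (4) requires $L=1.34\ \mu$H and a line capacitance of 8.1 fF. With the sheet inductance of Ref. [3], 0.75 nH per square, this corresponds to two wires about 185 nm wide, 0.9 µm apart and 170 µm long on sapphire. The circuit remains a single layer.

For these parameters we estimate $\gamma\approx0.5$. Then $f_{ef}\approx0.22$ GHz, and a flux offset of $10^{-4}\,\Phi_0$ shifts the qubit by about 1 kHz. The sensitivity $|\partial\ln f_{ge}/\partial\ln E_\mathrm J|$ falls from about 1.4 at half flux to about 0.004 for $\zeta=0$, and stays below 0.01 for $|\zeta|\le1\%$. These numbers are leading-order estimates. Since $E_\mathrm J/E_\mathrm C$ is only 2.3 for this junction, higher-order corrections may change them by a factor of a few.

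The protection is specific to the phase-slip amplitude. It does not cover loss in the line, fluctuations of its kinetic inductance, phase slips elsewhere in the wire, or thermal $|e\rangle\to|f\rangle$ transitions. We therefore make no prediction for the total coherence time. The Rabi frequency still depends on $\nu$ through Eq. (8). Fast noise can also excite the remainder in Eq. (5). This leaves $\sigma$ untouched but reverses the sign of the dipole moment. Such an excitation costs more than $hf_0$, so slow noise does not produce it.

In conclusion, a superinductor of impedance $h/2e^2$ makes the fundamental transition of a zero-flux gralmonium exactly independent of the phase-slip amplitude. This removes the exponential sensitivity through which nano-junction defects shift the qubit frequency, and it preserves the flux sweet spot and a large anharmonicity.

Beyond grAl, the result applies to any weak link described by Eq. (2), including constrictions in disordered superconductors. It also has a direct experimental test. When the junction toggles, the second excited level should move according to Eq. (7), while the first should move only by the small corrections above.

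## Data Availability

No experimental or simulated data were generated. All numbers follow from the stated formulas and the cited device parameters.

# Appendices

## A. Circuit Model

The partial-fraction expansion of the cotangent gives the admittance of the shorted line,

$$Y(\omega)=\frac1{iZ\tan\omega\tau}=\frac1{i\omega L}+\sum_{k\ge1}\frac{2}{L}\,\frac{i\omega}{\omega_k^2-\omega^2}.\tag{A1}$$

This is an inductor $L$ in parallel with series $LC$ branches of inductance $L_k=L/2$ and frequency $\omega_k$. With the junction phase at $2\pi m$, these elements give the first two terms of Eq. (2).

A fast phase slip raises $m$ by one and adds a flux $\Phi_0$ to each branch inductor. It displaces oscillator $k$ by $\exp[\sqrt{x_k}(a_k^\dagger-a_k)]$, where

$$x_k=\frac{\Phi_0^2}{2L_k\hbar\omega_k}=\frac{2R_Q}{kZ}.\tag{A2}$$

Here we used $\Phi_0^2=hR_Q$. Normal ordering gives Eq. (3), with $\nu=\nu_0\exp(-\sum_kx_k/2)$. The sum is cut off near $\omega_\mathrm p$ by the duration of the slip [16]. For $Z=2R_Q$, up to a cutoff-dependent factor of order one,

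$$\nu^2\approx\nu_0^2\,\frac{\omega_1}{\omega_\mathrm p},\qquad\gamma\approx\frac{4\pi^2\nu_0^2}{\Delta\,\hbar\omega_\mathrm p}.\tag{A3}$$

Equation (2) is the limit of large cutoff at fixed $\nu$. The exact results do not depend on the prefactor in Eq. (A3).

In the example of the main text, $\nu_0/h\approx1.4$ GHz and $\omega_\mathrm p/2\pi\approx60$ GHz. The two wires have an inductance of 8.1 nH/µm. The coplanar-strip formula, with effective permittivity 5.5, gives a capacitance of 49 aF/µm.

Offset charges may give $\nu$ a complex phase $\alpha$. The rotation $e^{i\alpha m}$ removes it and leaves an effective flux bias of magnitude $\pi\hbar|\dot\alpha|/\Delta$. A static phase has no effect, and a slow drift enters at second order through Eq. (8). Sudden phase jumps other than sign changes are not covered by Eq. (5).

## B. Decoupling of the Qubit

At $Z=2R_Q$ we have $\hbar\omega_k=2k\Delta$ and $x_k=1/k$. We use the boson–fermion correspondence [19] in the following form. Define operators $\psi_r^\dagger$, with $r\in\mathbb Z+\frac12$, by

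$$V(z)=Tz^m\exp\Big(\sum_k\frac{z^ka_k^\dagger}{\sqrt k}\Big)\exp\Big(-\sum_k\frac{z^{-k}a_k}{\sqrt k}\Big)=\sum_r\psi_r^\dagger z^{r-1/2}.\tag{B1}$$

They obey canonical anticommutation relations and generate the full fluxon–photon Hilbert space. In the vacuum, all modes with $r<0$ are filled. Moreover,

$$\frac{m^2}2+\sum_kk\,a_k^\dagger a_k=\sum_rr:\!\psi_r^\dagger\psi_r\!:\,,\qquad\rho_k=\sum_r:\!\psi_{r-k}^\dagger\psi_r\!:\,.\tag{B2}$$

Here $\rho_0=m$, and $\rho_k=\rho_{-k}^\dagger=\sqrt k\,a_k$ for $k>0$.

Since $V=V(1)$, Eq. (2) becomes, up to a constant,

$$H=\sum_re_r:\!\psi_r^\dagger\psi_r\!:-\,\nu\sum_r(\psi_r+\psi_r^\dagger),\qquad e_r=2\Delta\Big(r-\frac\theta{2\pi}\Big).\tag{B3}$$

We regularize by keeping $|r|<\Lambda$, with $\Lambda$ an integer, and let $\Lambda\to\infty$ at the end. This preserves all matrix elements of Eq. (2) between states whose energy at $\nu=\theta=0$ is below $2\Lambda\Delta$. The only divergence is an additive constant in the energy, which cancels from transition frequencies.

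Now introduce

$$b_r=\frac{\psi_r+\psi_{-r}^\dagger}{\sqrt2},\qquad d_r=\frac{\psi_r-\psi_{-r}^\dagger}{\sqrt2}.\tag{B4}$$

For $r>0$ these are two independent sets of canonical fermions, with $b_{-r}=b_r^\dagger$ and $d_{-r}=-d_r^\dagger$. At $\theta=0$,

$$H=\sum_{r>0}2r\Delta\,(d_r^\dagger d_r+b_r^\dagger b_r)-\sqrt2\,\nu\sum_{r>0}(b_r+b_r^\dagger).\tag{B5}$$

The parity $P=(-1)^m$ anticommutes with every fermion operator. Set $\sigma=iPd_{1/2}$. Then

$$\sigma^2=0,\qquad\{\sigma,\sigma^\dagger\}=1,\qquad\sigma^\dagger\sigma=d_{1/2}^\dagger d_{1/2}.\tag{B6}$$

Thus $\sigma$ and $\sigma^\dagger$ generate the $2\times2$ matrices and define a two-level tensor factor. Both $P$ and $d_{1/2}$ anticommute with every other fermion mode, so $\sigma$ commutes with all of these modes. This proves Eq. (5) for every $\Lambda$. Nothing in the argument requires $\nu$ to be constant or classical.

For later use, we insert Eq. (B4) into $\rho_k$. The $bb$ and $dd$ terms cancel under $r\to k-r$, which leaves

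$$\rho_k=\sum_rb_{k-r}d_r.\tag{B7}$$

## C. Spectrum and Dipole Moment

Let $\tilde\psi_r=iP\psi_r$, and define $\tilde b_r$ and $\tilde d_r$ in the same way. These are again canonical fermions, and bilinears are unchanged. The coupling in Eq. (B3) becomes $i\nu P\sum_r(\tilde\psi_r+\tilde\psi_r^\dagger)$. The Hamiltonian is therefore quadratic, with $P$ as one additional Majorana operator. The map $\mathcal LA=[A,H]$ acts as

$$\mathcal L\tilde\psi_r=e_r\tilde\psi_r-i\nu P,\qquad\mathcal L\tilde\psi_r^\dagger=-e_r\tilde\psi_r^\dagger-i\nu P,\qquad\mathcal LP=2i\nu\sum_r(\tilde\psi_r+\tilde\psi_r^\dagger).\tag{C1}$$

An orthogonal transformation of the $4\Lambda+1$ Majorana operators gives $2\Lambda$ fermionic normal modes and one zero mode. The Hilbert space has dimension $2^{2\Lambda}$, so every occupation pattern of the normal modes occurs exactly once.

The characteristic polynomial of $\mathcal L$ is

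$$\prod_r(\epsilon^2-e_r^2)\Big[\epsilon-2\nu^2\sum_r\Big(\frac1{\epsilon-e_r}+\frac1{\epsilon+e_r}\Big)\Big].\tag{C2}$$

Put $y=\pi\epsilon/\Delta$ and use the symmetric sum $\sum_r(2\pi r-z)^{-1}=\frac12\tan(z/2)$. As $\Lambda\to\infty$, the normalized product tends to a multiple of $\cos y+\cos\theta$. The bracket tends to a multiple of

$$y+\frac\gamma2\Big(\tan\frac{y+\theta}2+\tan\frac{y-\theta}2\Big)=y+\frac{\gamma\sin y}{\cos y+\cos\theta}.$$

Their product gives Eq. (6).

At $\theta=0$, Eq. (6) factorizes as

$$\cos\frac y2\,\Big(y\cos\frac y2+\gamma\sin\frac y2\Big)=0.\tag{C3}$$

The first factor gives the $d$ modes at $y=\pi,3\pi,\dots$. The second gives the $b$ modes, with exactly one root $y_j$ in each interval $\big((2j-1)\pi,2j\pi\big)$ and no other positive roots. The ground state is therefore unique, and the first excited state is $\sigma^\dagger|g\rangle$. The second excited state contains the mode $y_1$. Writing $y_1=\pi(1+f_{ef}/f_0)$ gives Eq. (7).

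Every voltage and current in the line is linear in the $\rho_k$. By Eq. (B7), it changes the number of $d$ fermions by one. The only states with an even number of $d$ fermions and excitation energy below $3\Delta$ are $|g\rangle$ and $|f\rangle$. This proves the selection rule in the main text.

For the flux dependence, put $y=\pi+\delta$ in Eq. (6). The leading terms are $-\pi\theta^2/2-\gamma\delta=0$, which gives the second part of Eq. (8).

For the dipole moment, Eq. (C1) gives the Hermitian zero mode at $\theta=0$,

$$A_0=P+\sum_r\frac{2i\nu}{e_r}(\tilde\psi_r^\dagger-\tilde\psi_r),\qquad A_0^2=1+\sum_r\frac{4\nu^2}{e_r^2}=1+\frac\gamma2.\tag{C4}$$

It commutes with $H$, so $A_0|g\rangle=\pm\sqrt{1+\gamma/2}\,|g\rangle$. Equation (B7) gives $\langle g|m|e\rangle=\langle g|\tilde b_{1/2}^\dagger|g\rangle$. Taking the ground-state expectation of $\{\tilde b_{1/2},A_0\}=2\sqrt2\,i\nu/\Delta$, we obtain

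$$|\langle g|m|e\rangle|^2=\frac{2\nu^2/\Delta^2}{1+\gamma/2}=\frac2{\pi^2}\,\frac\gamma{\gamma+2}.\tag{C5}$$

This is the first part of Eq. (8). Creating a $b$ excitation reverses the eigenvalue of $A_0$, and with it the sign of the dipole moment.

## D. Uniqueness of the Line

By Foster's theorem, a lossless linear embedding with a superconducting path has an expansion like Eq. (A1), with general $L_k$ and distinct $\omega_k$. A shunt capacitance is absorbed into $E_\mathrm C$. We therefore consider Eq. (2) at $\theta=0$ with arbitrary positive $\omega_k$ and $x_k$. We assume only that

$$G(s)=\exp\Big(\sum_kx_ke^{-\hbar\omega_ks}\Big)$$

is finite for $s>0$.

Let $H_0$ be the Hamiltonian at $\nu=0$, and let $W=V+V^\dagger$. The qubit states are $|g_0\rangle=|m{=}0\rangle$ and $|e_0\rangle=(|m{=}1\rangle-|m{=}{-1}\rangle)/\sqrt2$, without photons. For either state, define

$$C_j(s)=\langle j_0|We^{-s(H_0-E_j)}W|j_0\rangle.$$

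Two opposite slips give a photon factor $G$, and two slips in the same direction give $1/G$. Summing over the intermediate fluxon numbers,

$$C_g=2e^{-\Delta s}G,\qquad C_e=(e^{-3\Delta s}+e^{\Delta s})\,G-e^{\Delta s}/G.$$

With $u=e^{-2\Delta s}$, the difference is

$$C_e-C_g=e^{\Delta s}\big[(1-u)^2G-1/G\big].\tag{D1}$$

Suppose that the qubit is a noiseless subsystem. This means that a two-level operator $\sigma$ satisfies $[\sigma,W]=0$, $[\sigma,H_0]=\Delta\sigma$ and $\sigma^\dagger|g_0\rangle=|e_0\rangle$. Commuting $\sigma^\dagger$ through the definition of $C_e$ gives $C_e=C_g$. Since $G>0$, Eq. (D1) forces $G=1/(1-u)$, that is,

$$\sum_kx_ke^{-\hbar\omega_ks}=\sum_{k\ge1}\frac1k\,e^{-2k\Delta s}\qquad\text{for all }s>0.$$

Uniqueness of the Laplace transform gives $\hbar\omega_k=2k\Delta$ and $x_k=1/k$, as claimed.

Equation (D1) also gives the second-order shift for a general embedding. If all $\hbar\omega_k>\Delta$, every intermediate state with nonzero weight lies above the initial state, and

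$$h\,\delta f_{ge}=-\nu^2\int_0^\infty(C_e-C_g)\,ds.\tag{D2}$$

For a lumped inductor, $G=1$ and the shift is $5\nu^2/(3\Delta)$. The even fluxon state lies higher by $2\nu^2/\Delta$, because it is also repelled from $m=0$. Flux couples the odd and even states with matrix element $\Delta\theta/\pi$. These facts give the second row of Table I. The first row follows from $hf_{ge}=[4\nu^2+\Delta^2(\theta-\pi)^2/\pi^2]^{1/2}$.

## E. Tolerance to Impedance Errors

In this appendix, $\Delta=h/4\tau$ denotes the fluxon energy at $\zeta=0$. Increase $Z$ by a fraction $\zeta$ at fixed $\tau$. Each inductance in Eq. (A1) grows by this fraction and each capacitance shrinks by it. A phase slip still adds $\Phi_0$ to each inductor. In terms of the unperturbed modes, the first-order perturbation is

$$\delta H=-\zeta\Big[\Delta m^2+\sum_{k\ge1}\frac{\hbar\omega_k}2(a_k^2+a_k^{\dagger2})\Big]=-\zeta\Delta\sum_{k\in\mathbb Z}\rho_k^2.\tag{E1}$$

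The states $|g\rangle$ and $|e\rangle$ differ only in the occupation of $d_{1/2}$. Inserting Eq. (B7) gives $h\,\delta f_{ge}=-\zeta\Delta J$, with

$$J=\sum_{k\in\mathbb Z}\langle g|[\tilde b_{k+1/2},\tilde b_{k-1/2}]|g\rangle.\tag{E2}$$

For operators $A$ and $B$ linear in the Majorana operators,

$$\langle g|[A,B]|g\rangle=\{\mathrm{sgn}(\mathcal L)A,B\},\qquad\mathrm{sgn}(\mathcal L)=\frac1\pi\,\mathrm{P.V.}\!\int_{-\infty}^\infty\frac{dy}{\mathcal L-iy}.\tag{E3}$$

The first identity is checked by taking $A$ to be an annihilator, a creator or the zero mode.

Measure energies in units of $\Delta/\pi$. Solving Eq. (C1), the coefficient of $\tilde b_{r'}$ in $(\mathcal L-iy)^{-1}\tilde b_r$ is

$$\frac{\delta_{rr'}}{2\pi r-iy}+\frac{2i\gamma}{(2\pi r-iy)(2\pi r'-iy)\,[y+\gamma\tanh(y/2)]}.\tag{E4}$$

Because $\{\tilde b_r,\tilde b_{r'}\}=\delta_{r,-r'}$, Eq. (E2) requires the sum of Eq. (E4) over $r+r'=1$. Partial fractions give

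$$\sum_{r+r'=1}\frac1{(2\pi r-iy)(2\pi r'-iy)}=\frac{i\tanh(y/2)}{2(\pi-iy)}.$$

Therefore

$$J=\frac1\pi\,\mathrm{P.V.}\!\int_{-\infty}^\infty\frac{dy}{\pi-iy}\,\frac y{y+\gamma\tanh(y/2)}.$$

Combining $y$ and $-y$ gives Eq. (9).

To bound the slope, set $a=\gamma\tanh(y/2)/y$. Then

$$-\gamma J'(\gamma)=\int_0^\infty\frac{2\,dy}{y^2+\pi^2}\,\frac a{(1+a)^2}.\tag{E5}$$

The weight integrates to one, and $a/(1+a)^2\le\min(1/4,a)$. The expansion $\tanh(y/2)/y=\sum_{n\ \mathrm{odd}}4/(y^2+n^2\pi^2)$, over positive $n$, gives

$$-J'(0)=\frac4{\pi^2}\sum_{n\ \mathrm{odd}}\frac1{n(n+1)}=\frac{4\ln2}{\pi^2}.\tag{E6}$$

Since $\gamma\propto\nu^2$, Eq. (10) follows.

We can check this result without fermions. For $K=2R_Q/Z$, Eq. (D2) gives $h\,\delta f_{ge}=-\nu^2I(K)/\hbar\omega_1$, where

$$I(K)=\int_0^1du\;u^{-1-K/2}\big[(1-u^K)^2(1-u)^{-K}-(1-u)^K\big].$$

Here $I(1)=0$, and

$$I'(1)=-2\int_0^1u^{-3/2}\big[u\ln u+(1-u)\ln(1-u)\big]du=8+8(2\ln2-1)=16\ln2.$$

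The $\nu$-dependent shift is thus $8\ln2\,\zeta\nu^2/\Delta$, in agreement with Eqs. (9) and (E6).

## F. Corrections for a Real Nano-Junction

We evaluate each departure from Eq. (2) at its leading order. These calculations are not a bound on the total error of the phase-slip description.

*Junction inductance.* Between slips, the junction adds a series inductance $L_\mathrm J=(\Phi_0/2\pi)^2/E_\mathrm J$. With $\tau_\mathrm J=L_\mathrm J/Z$, the admittance becomes $1/[iZ(\tan\omega\tau+\omega\tau_\mathrm J)]$. To first order in $\omega\tau_\mathrm J$, its poles lie at $k\pi/(\tau+\tau_\mathrm J)$, and the slope of $\tan\omega\tau+\omega\tau_\mathrm J$ at each pole is $\tau+\tau_\mathrm J$. These are the poles and residues of a slightly longer line with the same impedance. The decoupling survives at this order, with $L$ replaced by $L+L_\mathrm J$. The relative frequency shift is $-L_\mathrm J/L$, which is Eq. (11).

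Combining Eqs. (9) and (11),

$$\frac{\partial\ln f_{ge}}{\partial\ln E_\mathrm J}\simeq\frac{hf_0}{2\pi^2E_\mathrm J}-2\zeta\,\gamma|J'(\gamma)|\,\Big|\frac{\partial\ln\nu}{\partial\ln E_\mathrm J}\Big|.\tag{F1}$$

In the example, the first term is 0.0038. Equations (1) and (A3) give $|\partial\ln\nu/\partial\ln E_\mathrm J|\approx1.6$. Since $a\le\gamma/2$, Eq. (E5) places $\gamma|J'|$ between 0.09 and 0.14. The slope therefore vanishes near $\zeta=1\%$.

*Finite duration of a slip.* Suppose that only the first $N\sim\omega_\mathrm p/\omega_1$ modes are displaced. Then $G=e^{-Q}/(1-u)$, with $Q=\sum_{k>N}u^k/k$, and Eq. (D2) becomes

$$h\,\delta f_{ge}=4\nu^2\int_0^\infty\sinh(\Delta s)\sinh Q\,ds.$$

Set $z=2N\Delta s$. Comparison of the sum with an integral gives $Q\le q(z)=\int_z^\infty e^{-t}dt/t$. Using also $\sinh(z/2N)\le\sinh(z/2)/N$,

$$0\le h\,\delta f_{ge}\le\frac{2\nu^2}{N^2\Delta}\int_0^\infty\sinh\frac z2\,\sinh q(z)\,dz.\tag{F2}$$

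The integral converges at both ends. At order $\nu^2$, the cutoff thus restores only a fraction of order $N^{-2}$ of the lumped shift. In the example, $N\approx12$.

*Double phase slips.* These add a term $-\nu_2(V_2+V_2^\dagger)$, where $V_2$ is Eq. (3) with $T\to T^2$ and $\sqrt{x_k}\to2\sqrt{x_k}$. Normal ordering of Eq. (B1) gives $V_2=\partial_zV(z)\,V(1)|_{z=1}$. Hence

$$V_2+V_2^\dagger=-\sum_{r,r'}r\,(b_rb_{r'}+d_rd_{r'}).\tag{F3}$$

The two sectors remain uncoupled, and the first-order shift is $h\,\delta f_{ge}=\nu_2$ for every $\gamma$. The line reduces the bare double-slip amplitude by $\exp(-2\sum_kx_k)\sim(\omega_1/\omega_\mathrm p)^2$, which is of order $10^{-2}$ in the example.
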